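\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Gs}{\mathbb{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lx}{\mathcal{L}_X}
\newcommand{\HK}{\mathcal{H}_{K_X}}
\newcommand{\tg}{\widetilde g}
\newcommand{\oX}{\overline{X}}
\newcommand{\oZ}{\overline{Z}}
\newcommand{\wY}{\widetilde{Y}}
\newcommand{\wZ}{\widetilde{Z}}
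\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Nonparametric Instrumental Regression:\\
The Exact Limits of Consistent Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when the structural function of a nonparametric instrumental variable model can be
estimated consistently. We show that identification is not enough. Every estimator is
inconsistent at some fixed identified law with uniform marginals, a binary outcome, a continuous
structural function bounded by one, and a continuous joint density that is bounded away from zero
and analytic in the instrument. Stone's theorem on universal consistency therefore has no
counterpart under endogeneity. We then locate the boundary exactly. For a convex class of
structural functions and a ball of conditional densities, a consistent estimator exists if and only
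if the $L_2$ pairing between the two classes is compact. In particular, when the design is
unrestricted, the compactness assumption of Newey and Powell is necessary. Without a known bound on
the structural function, even an average effect cannot be estimated consistently. Finally, we
determine which assumptions of kernel instrumental regression make consistency possible. A source
condition with a known index function suffices on its own, and so does an upper link condition,
for a closed-form estimator and Hilbert-valued outcomes. A lower link condition does not suffice,
however mild the ill-posedness.
\end{abstract}

\section{Introduction}
Instrumental variable (IV) regression seeks the function $F_0$ in the model
\begin{equation}\label{eq:model}
  Y=F_0(X)+U,\qquad \E[\,U\mid Z\,]=0,
\end{equation}
where the regressor $X$ may be correlated with $U$. Writing $Tf=\E[f(X)\mid Z]$, the model says
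that $TF_0=\E[Y\mid Z]$. If $T$ is injective, the law of $(X,Z,Y)$ determines $F_0$, and the model
is called identified. It is natural to expect that a growing sample then determines $F_0$ as well,
if only slowly. This paper shows that the expectation is wrong, and finds the prior knowledge that
is needed to make it right.

\paragraph{Consistency under exogeneity.}
When $Z=X$, nothing beyond a second moment is needed. Stone \cite{stone} constructed estimators
that converge in $L_2(X)$ at every law, and regularised kernel methods with a universal kernel are
consistent whether or not the target lies in the reproducing kernel Hilbert space (RKHS)
\cite{steinwart}. Convergence can be arbitrarily slow \cite{devroye}, so smoothness assumptions are
needed for rates. They are not needed for consistency.

\paragraph{Classical IV regression.}
The consistency theorems for \eqref{eq:model} all add something to identification. Newey and Powell
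\cite{newey} confine $F_0$ to a known compact set. Hall and Horowitz \cite{hall} and Darolles et
al.\ \cite{darolles} assume a smooth joint density. Chen and Pouzo \cite{chenpouzo} allow
non-compact parameter spaces, with a penalty that must dominate a sieve approximation error. Chen
and Reiss \cite{chenreiss} obtain minimax rates under source and link conditions. To our knowledge,
it has not been settled whether any such addition is necessary for consistency.

\paragraph{Machine-learning IV regression.}
Kernel methods \cite{singh,meunier,zhang} and minimax methods \cite{dikkala,bennett} are mostly
analysed under the assumption that the hypothesis space contains a solution, or approximates one
at a given rate. Baquet and Van Bever \cite{baquet}, whose paper is our starting point, treat
kernel IV with Hilbert-valued outcomes when the RKHS contains no solution. They obtain rates under
a source condition, upper and lower link conditions with a general index function, a smooth first
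stage, and the boundedness of a projection. Their work raises the question of how much of this is
needed for misspecified IV regression to work at all.

\paragraph{Impossibility results.}
Canay, Santos and Shaikh \cite{canay} show that identification cannot be tested with uniform
control of size. Deaner \cite{deaner} shows that a small violation of instrument validity can
cause a large asymptotic bias. In our counterexamples the instrument is exactly valid, the model
is identified, and the failure occurs at a single law that does not depend on the sample size.
Three older ideas enter the argument. Le Cam and Schwartz \cite{lecam} characterised consistent
estimability in abstract terms, through setwise convergence of product measures. Bakushinskii
\cite{bakushinskii} proved that an ill-posed equation cannot be regularised without knowledge of
the noise level. Misleading an estimator along a sequence of sample sizes is the method behind the
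impossibility of universal forecasting \cite{bailey,ryabko}.

\paragraph{Contributions.}
Our main result, Theorem~\ref{th:main}, is a necessary and sufficient condition for the existence
of a consistent estimator: the class of structural functions must be totally bounded when tested
against the class of conditional densities. It implies that no universally consistent IV estimator
exists (Corollary~\ref{cor:stone}). It also shows that compactness of the structural class and
smoothness of the density are two instances of one requirement. Proposition~\ref{prop:effect}
extends the impossibility to an average effect. Theorems~\ref{th:kernel} and~\ref{th:links} then
classify the assumptions of the kernel IV literature. The positive results rest largely on the
classical minimum-norm argument of regularisation theory, as in \cite{chenpouzo}. The main novelty
is that their hypotheses cannot be removed, by any estimator.

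\paragraph{Organisation of the paper.}
Sections~\ref{sec:notations} and~\ref{sec:model} fix the notation and the model.
Section~\ref{sec:existence} characterises the existence of consistent estimators.
Section~\ref{sec:links} treats source and link conditions, and Section~\ref{sec:conclusion}
concludes. Appendix~\ref{app:decoy} contains the construction behind all the negative results,
Appendix~\ref{app:practical} computes the kernel estimator, and Appendix~\ref{app:proofs} collects
the proofs.

\section{Notations}\label{sec:notations}
The regressor takes values in a measurable space $E_X$ and has law $\Pp_X$. We assume that
$L_2(X):=L_2(\Pp_X)$ is separable. The symbols $\ip{\cdot}{\cdot}$ and $\norm{\cdot}$ refer to the
$L_2$ space of their arguments, and $\norm{\cdot}$ also denotes the operator norm. A function of
$x$ is \emph{centred} if its $\Pp_X$-integral vanishes. A sequence is \emph{weakly null} if it
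tends to zero weakly in $L_2(X)$. The trigonometric basis of $L_2[0,1]$ is
$$e_1=1,\qquad e_{2\nu}=\sqrt2\cos(2\pi\nu\,\cdot),\qquad e_{2\nu+1}=\sqrt2\sin(2\pi\nu\,\cdot),$$
and $\Pi_K$ is the orthogonal projection onto the span of $e_1,\dots,e_K$. For real functions,
$g\otimes u$ stands for $(x,z)\mapsto g(x)u(z)$. An \emph{index function} is a continuous
increasing function on $[0,1]$ that vanishes only at $0$.

\section{Model Description}\label{sec:model}
Except in Section~\ref{sec:kernel}, the law $\Pp_X$ is known, $Z$ is uniform on $[0,1]$, and $Y$
is real with $\E Y^2<\infty$. A \emph{design} is a density $p(x,z)$ with respect to
$\Pp_X\otimes dz$ whose marginals are $\Pp_X$ and $dz$. Its operator is
$$Tf(z)=\int f(x)\,p(x,z)\,\Pp_X(dx).$$
A design is \emph{identified} if $T$ is injective on $L_2(X)$. A law is identified if its operator
is injective and \eqref{eq:model} holds for some $F_0\in L_2(X)$.

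The counterexamples use \emph{binary laws}. If $|TF|\le1$, let $P_{p,F}$ be the law of $(X,Z,Y)$
with density
\begin{equation}\label{eq:binary}
  p(x,z)\,\frac{1+y\,TF(z)}{2},\qquad y\in\{-1,1\}.
\end{equation}
Under this law $\E[Y\mid Z]=TF(Z)$, so \eqref{eq:model} holds with $F_0=F$.

\begin{definition}
An \emph{estimator} is a sequence $(\widehat F_n)$ of measurable $L_2(X)$-valued functions of the
first $s_n$ terms of an i.i.d.\ sample of $(X,Z,Y)$, where $(s_n)$ is any sequence of integers. It
is \emph{consistent} at a law if $\norm{\widehat F_n-F_0}\to0$ in probability under that law. It is
consistent on a set of laws if it is consistent at each of them.
\end{definition}

No uniformity is required. Since $s_n$ is arbitrary, our negative results also cover two-sample
estimators with a first-stage sample of any size. They pass to Hilbert-valued outcomes on
multiplying $Y$ by a unit vector. Prior knowledge is described by two classes of functions of $x$.

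\begin{definition}\label{def:classes}
A \emph{structural class} is a nonempty convex subset $\F$ of the unit ball of $L_\infty(X)$ that
is either closed in $L_2(X)$ or is the closed unit ball of a Banach space.

A \emph{design class} is the closed unit ball $\G$ of a Banach space $\Gs$ of centred functions,
such that $\norm{g}_\infty\le\norm{g}_{\Gs}$ and $\Gs$ is dense among the centred functions of
$L_2(X)$.

The model $\mathcal P(\F,\G)$ consists of the identified laws with $F_0\in\F$ and
$p(\cdot,z)-1\in\G$ for almost every $z$.
\end{definition}

The density requirement is harmless: without it, no design of the class is identified.

\section{Consistent estimators: existence and characterisation}\label{sec:existence}
The design class defines the seminorm
$$|f|_\G:=\Big|\int f\,d\Pp_X\Big|+\sup_{g\in\G}|\ip fg| .$$

\begin{definition}
The pair $(\F,\G)$ is \emph{compact} if $\F$ is totally bounded for $|\cdot|_\G$.
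\end{definition}

\begin{theorem}\label{th:main}
An estimator that is consistent on $\mathcal P(\F,\G)$ exists if and only if the pair $(\F,\G)$ is
compact. Moreover, the following holds.
\begin{enumerate}
\item Let $(\F_a,\G_a)$, $a\ge1$, be compact pairs. A single estimator is consistent at every
identified law for which, for some $a$, $F_0$ lies in the linear span of $\F_a$ and
$z\mapsto\norm{p(\cdot,z)-1}_{\Gs_a}$ is essentially bounded.
\item Let $(\F,\G)$ be non-compact, and fix any weights $\omega_k\ge4$. No estimator is consistent
on the set of identified binary laws $P_{p,F}$ with $F\in\F$ and
\begin{equation}\label{eq:smoothz}
  p=1+\sum_{k\ge2}\gamma_k\otimes e_k,\qquad \sum_{k\ge2}\omega_k\norm{\gamma_k}_{\Gs}\le1 .
\end{equation}
\end{enumerate}
\end{theorem}

The laws in point 2 belong to $\mathcal P(\F,\G)$ and satisfy $1/2\le p\le3/2$. With rapidly
growing weights they are as smooth in $z$ as one wishes. The obstruction therefore does not come
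from a rough dependence on the instrument.

The mechanism is as follows. Since the equation is ill-posed, there is a function $h$ of fixed
size with $Th$ very small. A consistent estimator, fed with data from the structural function
$F+h$, must report $F+h$ at some sample size. Now remove $h$, and add a faint, rapid oscillation in
$x$ both to $F$ and to the density. The two oscillations are correlated, and their product
reproduces $Th$. At the given sample size the estimator cannot see them, so it still reports $F+h$.
The changes are small enough to be repeated infinitely often, and they converge to one identified
law.

\subsection{No universal consistency}
In this subsection $X$ is uniform on $[0,1]$. The functions $\cos(2\pi j\,\cdot)$ show that the
unit balls of continuous functions form a non-compact pair. The proof of Theorem~\ref{th:main} then
gives the following.

\begin{corollary}\label{cor:stone}
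No estimator is consistent at all identified binary laws whose structural function is continuous
and bounded by $1$, and whose design is continuous, analytic in $z$, and between $1/2$ and $3/2$.

More precisely, suppose that $(\widehat F_n)$ is consistent at those of these laws for which $p$ and
$F_0$ are analytic. Then, for every function $N(n)\ge n$, one of these laws satisfies
$$\limsup_{n\to\infty}\ \min_{n\le n'\le N(n)}
  \Pp\big(\norm{\widehat F_{n'}-F_0}>1/3\big)=1 .$$
\end{corollary}

One may hope that a scalar summary of $F_0$ is easier to estimate. Consider the average effect
$\theta(F):=\int_{1/2}^1F-\int_0^{1/2}F$.

\begin{proposition}\label{prop:effect}
\begin{enumerate}
\item For every $B>0$ there is an estimator such that
$\ip{\widehat F_n}{\psi}\to\ip{F_0}{\psi}$ in probability, for all $\psi\in L_2(X)$ and at every
identified law with $\norm{F_0}\le B$.
\item Let $\widehat\theta_n$ be consistent for $\theta(F_0)$ at all identified binary laws with
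infinitely differentiable $p$ and $F_0$. Then there is an identified binary law, with $p$ and $F_0$
continuous and $|F_0|\le1$, such that for every $A>0$,
$$\limsup_{n\to\infty}\Pp(\widehat\theta_n>A)=\limsup_{n\to\infty}\Pp(\widehat\theta_n<-A)=1 .$$
\end{enumerate}
\end{proposition}

Thus a known bound on $F_0$ is enough for bounded linear functionals, though not for $F_0$ itself.
Without such a bound, it is not enough for the true $F_0$ to be bounded.

\subsection{Compact and non-compact pairs}
\begin{example}[Unrestricted design]
Let $\Gs$ be the space of all centred bounded functions. Testing against the centred sign of $f$
gives $\frac12\norm f_{L_1}\le|f|_\G\le2\norm f_{L_1}$. On bounded functions, total boundedness in
$L_1$ and in $L_2$ coincide. Hence a consistent estimator exists if and only if $\F$ is relatively
compact in $L_2(X)$. Sufficiency is the principle of Newey and Powell \cite{newey}, and necessity
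is its converse. For instance, with $X$ uniform, bounded monotone functions on $[0,1]$ can be
estimated consistently. Bounded functions on $[0,1]^2$ that are monotone in the first coordinate
only cannot.
\end{example}

\begin{example}[Unrestricted structural function]
Let $\F$ be the unit ball of $L_\infty(X)$. By Schauder's theorem, compactness of a pair of unit
balls is symmetric in the two balls. A consistent estimator therefore exists if and only if $\G$ is
relatively compact in $L_2(X)$. Smoothness of the density in $x$, as in \cite{hall,darolles}, is
one way to ensure this. No smoothness in $z$ can replace it.
\end{example}

\begin{example}[Shared smoothness]
Let $X$ be uniform on $[0,1]^2$. Let $\F$ be the unit ball of bounded functions that are Lipschitz
in $x_1$, and $\G$ that of centred bounded functions that are Lipschitz in $x_2$. Neither class is
relatively compact. Let $E_i$ average the $i$-th coordinate over $N$ equal intervals. Then
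$\ip fg=\ip{E_1f}{E_2g}+O(1/N)=\ip{E_2E_1f}{g}+O(1/N)$ uniformly, and $E_2E_1$ has finite rank. So
the pair is compact, and a consistent estimator exists. If instead both classes are Lipschitz in
$x_1$ only, the functions $\cos(2\pi jx_2)$ show that none exists.
\end{example}

\section{Source and link conditions}\label{sec:links}
\subsection{A consistent kernel estimator}\label{sec:kernel}
In this subsection we work in the setting of \cite{baquet}. The marginals of $X$ and $Z$ are
arbitrary and unknown, no density is assumed, and $Y$ takes values in a separable Hilbert space
$\Y$ with $\E\norm Y_\Y^2<\infty$. The operator $\mathcal T=T\otimes\Id_\Y$ need not be injective.
We assume that \eqref{eq:model} has a solution in $L_2(X,\Y)$, and write $F^\dagger$ for the
solution of least $L_2(X,\Y)$-norm.

\begin{assumption}\label{ass:kernels}
The kernels $k_X$ and $k_Z$ are measurable and bounded by $1$. Their RKHSs are separable, and dense
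in $L_2(X)$ and $L_2(Z)$ respectively.
\end{assumption}

Let $\Phi_X,\Phi_Z$ be the feature maps and $\HK$ the RKHS of the kernel $k_X\Id_\Y$. Let $\Lx$ be
the integral operator of $k_X$, acting on $L_2(X)$ or on $L_2(X,\Y)$. For an index function
$\varphi$, the source condition and the upper link condition read
\begin{enumerate}
\item[(S)] $F^\dagger$ lies in the range of $\varphi(\Lx)$;
\item[(U)] $\norm{Tf}\le C\norm{\varphi(\Lx)f}$ for some $C$ and all $f\in L_2(X)$.
\end{enumerate}
Given i.i.d.\ samples $(\oX_j,\oZ_j)_{j\le m}$ and $(\wZ_i,\wY_i)_{i\le n}$, which need not be
independent of each other, let $\widehat F$ minimise over $\HK$ the criterion
\begin{equation}\label{eq:estimator}
\Big\lVert\frac1m\sum_{j=1}^m\Phi_Z(\oZ_j)\otimes F(\oX_j)
 -\frac1n\sum_{i=1}^n\Phi_Z(\wZ_i)\otimes\wY_i\Big\rVert^2
 +\lambda\Big(\frac1m\sum_{j=1}^m\norm{F(\oX_j)}_\Y^2+\varepsilon\norm F_{\HK}^2\Big).
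\end{equation}
The first norm is that of $\mathcal H_{k_Z}\otimes\Y$. This term is the kernel moment loss of
\cite{zhang}, and an empirical $L_2$ penalty appears in \cite{bennett}. We set
$$\varepsilon:=\min\{m,n\}^{-1/3},\qquad
  \rho(\varepsilon):=\sup_{0<s\le1}\frac{\varepsilon\,\varphi(s)}{s+\varepsilon},\qquad
  \lambda:=\max\{\rho(\varepsilon),\varepsilon\}.$$

\begin{theorem}\label{th:kernel}
Let Assumption~\ref{ass:kernels} hold, together with either \textup{(S)} or \textup{(U)}. Then
$\norm{\widehat F-F^\dagger}_{L_2(X,\Y)}\to0$ in probability as $\min\{m,n\}\to\infty$.
\end{theorem}

\begin{remark}
The single choice $\varphi(s)=1/\ln(e/s)$ covers every source condition of positive order and every
polynomial or exponential upper link condition. No lower link condition, embedding property,
first-stage smoothness or bounded projection is needed. Unlike \cite{baquet}, we obtain no rate,
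and without identification our limit may differ from the solution selected there.
\end{remark}

\subsection{Which conditions are needed}
We return to real outcomes. Let $X$ and $Z$ be uniform on $[0,1]$, with or without a joint density,
and let $k_X=k_Z=\sum_j\mu_j\,e_j\otimes e_j$, where $\mu_j=c\,j^{-d}$, $d>1$, and $c>0$ is small
enough for Assumption~\ref{ass:kernels}. Fix null sequences $\ell_j\in(0,1/8]$ and $\zeta_K>0$.
Besides (S) and (U), consider a lower link condition and a modulus of smoothness in the instrument:
\begin{enumerate}
\item[(L)] $\norm{Tf}^2\ge\sum_j\ell_j^2\ip f{e_j}^2$ for all $f\in L_2(X)$;
\item[(Z)] $\norm{(\Id-\Pi_K)T}\le\zeta_K$ for all $K\ge1$.
\end{enumerate}
The first-stage condition of \cite{meunier,baquet} is a bound on the conditional mean embedding
$M=\E[\Phi_X(X)\mid Z=\cdot\,]$ in the norm
$\norm M_{\beta_Z}=\norm{\Lx^{-\beta_Z/2}T\Lx^{1/2}}_{\mathrm{HS}}$.

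\begin{theorem}\label{th:links}
Fix $\varphi$, $(\ell_j)$ and $(\zeta_K)$. The identified laws that satisfy a given subset of the
conditions \textup{(S)}, \textup{(U)}, \textup{(L)}, \textup{(Z)} admit a consistent estimator if
and only if the subset contains \textup{(S)}, or \textup{(U)}, or both \textup{(L)} and
\textup{(Z)}. Moreover, the following holds.
\begin{enumerate}
\item A single estimator is consistent in all three positive cases.
\item Under \textup{(L)} alone, or \textup{(Z)} alone, there is no consistent estimator even for
binary laws with $F_0$ continuous and $|F_0|\le1$.
\item Point 2 remains true if one adds the bound $\norm M_{\beta_Z}\le B_Z$ with $B_Z$ large
enough. For \textup{(Z)} this holds for every $\beta_Z>0$. For \textup{(L)} it holds whenever
$\sum_j\ell_j\le1/8$ and $\sum_j\mu_j^{1-\beta_Z}\ell_j^2<\infty$.
\end{enumerate}
\end{theorem}

The lower link condition says that the instrument is strong, and the upper one that it is weak at
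high frequencies. It is the second that secures consistency on its own.

\begin{remark}
Every $F_0\in L_2(X)$ satisfies (S) for some index function \cite{mathe}. What matters is thus that
$\varphi$ be known. Theorem~\ref{th:links} shows that no data-driven rule, such as a balancing
principle, can adapt to all index functions, even if only consistency is asked for. It does not
exclude adaptation within the power-type source conditions of \cite{baquet}.
\end{remark}

\begin{remark}\label{rem:both}
The impossibility requires an operator that is both unknown and ill-posed. If a bounded identified
design $p$ is known, then $(T^*T+\lambda)^{-1}n^{-1}\sum_iY_i\,p(\cdot,Z_i)$ is consistent for every
$F_0$ when $\lambda\to0$ and $n\lambda^2\to\infty$. If $T$ is unknown but $\norm{Tf}\ge c\norm f$
for a known $c>0$, a consistent estimator exists as well (Appendix~\ref{proof:links}). By contrast,
Theorem~\ref{th:links} allows $\ell_j\to0$ arbitrarily slowly.
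\end{remark}

\section{Conclusion}\label{sec:conclusion}
In nonparametric IV regression, being identified and being consistently estimable are different
properties. An estimator must know in advance some rate at which the fine scales of $F_0$ stop
contributing to the moment equation, or else be able to certify enough moment equations without
them. For the models of Definition~\ref{def:classes}, the exact requirement is compactness of the
pairing between structural functions and conditional densities. The requirement is weak, since one
estimator can serve countably many compact pairs. But it cannot be dropped, so misspecified kernel
IV cannot inherit the universal consistency of kernel regression.

Our results are qualitative and say nothing about optimal rates. We also leave open a
characterisation for sets of laws that are not described by a pair of classes. The case of (L) and
(Z) shows that it must involve more than compactness. Finally, it would be of interest to know
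whether the same obstruction affects the bridge functions of proximal causal inference.

\appendix

\section{Decoy laws}\label{app:decoy}
\subsection{Setting}
Fix a design class $\G$ and weights $\omega_k\ge4$, $k\ge1$. For $u\in L_2[0,1]$ and
$q=\sum_{k\ge2}\gamma_k\otimes e_k$ with $\gamma_k\in\Gs$, put
$$\norm u_\omega:=\sum_k\omega_k|\ip u{e_k}|,\qquad
  \norm q_{\omega,\Gs}:=\sum_{k\ge2}\omega_k\norm{\gamma_k}_{\Gs}.$$
Since $|e_k|\le\sqrt2$, we have $\norm u_\infty\le\frac12\norm u_\omega$ and
$\norm q_\infty\le\frac12\norm q_{\omega,\Gs}$. If $g\in\G$ and $\int u=0$, then
$\norm{g\otimes u}_{\omega,\Gs}\le\norm u_\omega$, and adding $g\otimes u$ to a design does not
change its marginals.

\begin{assumption}\label{ass:decoy}
We are given a function $F^*$, sequences $(g_j)$ and $(\tg_j)$, and a design $p_0$ such that
\begin{enumerate}[label=(\roman*)]
\item $|F^*|\le1$, $|F^*+g_j|\le1$, $g_j$ is centred and $\tg_j\in\G$;
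\item both sequences are weakly null, and $\ip{g_j}{\tg_j}\to\kappa>0$;
\item $p_0\ge1/2$, its operator $T_0$ is injective, and $\norm{T_0g_j}_\omega\to0$.
\end{enumerate}
\end{assumption}

A \emph{stage} is a pair $(p,F)$ of finite sums
\begin{equation}\label{eq:stage}
  p=p_0+\sum_s\tg_{j_s}\otimes v_s,\qquad F=F^*+\sum_sa_sg_{j_s},
\end{equation}
where $\int v_s=0$, $\norm{v_s}_\omega\le a_s$, $\sum_sa_s\le1/2$, and the operator $T$ of $p$ is
injective. Then $|p-p_0|\le1/4$, so $p$ is a design with $p\le2p_0$. By convexity, $|F|\le1$.
Furthermore,
\begin{equation}\label{eq:Tg}
  \norm{Tg_j}_\omega\le\norm{T_0g_j}_\omega+\sum_s\norm{v_s}_\omega|\ip{\tg_{j_s}}{g_j}|
  \longrightarrow0 .
\end{equation}
A \emph{decoy} for the stage is a bounded centred function $h$ with $|T(F+h)|\le1$. By a
\emph{finite event} we mean an event that depends on finitely many observations. We use the same
symbol for a law and for the distribution of an i.i.d.\ sequence drawn from it.

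\subsection{Removing a decoy}
\begin{lemma}\label{lem:step}
Let $(p,F)$ be a stage and $h$ a decoy. Let $a>0$, $b\ge0$ and $u:=Th/(a\kappa)$. Assume that
$a+\sum_sa_s\le1/2$ and that $\norm{u+be_k}_\omega\le a$ for all $k\ge2$. Put
$$p^{k,j}:=p+\tg_j\otimes(u+be_k),\qquad F^j:=F+ag_j .$$
Then every finite event $E$ satisfies
$$\lim_{k\to\infty}\lim_{j\to\infty}P_{p^{k,j},F^j}(E)=P_{p,F+h}(E).$$
If $b=0$, the operator of $p^{k,j}$ is injective for all large $j$.
\end{lemma}

\begin{proof}
We have $\int Th=\int h\,d\Pp_X=0$. Hence $p^{k,j}$ is a design, bounded by $2p_0$, and
$|F^j|\le1$. Let $T^{k,j}$ be its operator. By \eqref{eq:Tg} and Assumption~\ref{ass:decoy}(ii), as
$j\to\infty$,
$$T^{k,j}F^j=TF+aTg_j+(u+be_k)\ip{\tg_j}{F+ag_j}\longrightarrow r_k:=T(F+h)+ab\kappa\,e_k$$
uniformly in $z$. In particular $|r_k|\le1$.

Let $\psi(x,z,y)$ be bounded and measurable. The integral of $\psi$ against
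$\tg_j(x)(u+be_k)(z)(1+yr_k(z))$ is the inner product of $\tg_j$ with a fixed bounded function of
$x$, so it tends to zero. The densities \eqref{eq:binary} of $P_{p^{k,j},F^j}$ therefore converge,
against every such $\psi$, to $p(x,z)(1+yr_k(z))/2$. As $k\to\infty$, the latter converge in the
same sense to the density of $P_{p,F+h}$, by the Riemann--Lebesgue lemma. All these densities are
bounded by $2p_0$, and Lemma~\ref{lem:product} gives both limits.

Now let $b=0$. Then $T^{k,j}f=T\big(f+h\ip{\tg_j}f/(a\kappa)\big)$. If this vanishes, then
$f=-h\ip{\tg_j}f/(a\kappa)$, because $T$ is injective. Taking the inner product with $\tg_j$ gives
$\ip{\tg_j}f\big(1+\ip{\tg_j}h/(a\kappa)\big)=0$. The second factor tends to $1$. So for large $j$
we obtain $\ip{\tg_j}f=0$, and then $f=0$.
\end{proof}

\subsection{Iteration}
\begin{proposition}\label{prop:iteration}
Let Assumption~\ref{ass:decoy} hold. One can construct stages $(p_t,F_t)$, $t\ge1$, with operators
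$T_t$, and numbers $\delta_t>0$, by the following induction. Once $(p_t,F_t)$ and $\delta_t$ are
determined, we are free to choose any decoy $h_t$ with $\norm{T_th_t}_\omega\le\delta_t$, and any
finite family $\mathcal E_t$ of finite events. The next stage then adds the term $s=t$ to
\eqref{eq:stage}, with $v_t$ a multiple of $T_th_t$. The index $j_t$ may be taken as large as we
wish after $v_t$ is fixed. The stages converge uniformly to a pair $(p,F)$ such that
\begin{enumerate}
\item $p$ is an identified design and $\norm{p-p_0}_{\omega,\Gs}\le1/2$;
\item $F=F^*+\sum_{t\ge1}a_tg_{j_t}$ with $a_t>0$ and $\sum_ta_t\le1/2$;
\item $|P_{p,F}(E)-P_{p_t,F_t+h_t}(E)|\le1/t$ for all $t$ and all $E\in\mathcal E_t$.
\end{enumerate}
Suppose in addition that all $\omega_k=4$ and that $T_0f$ has period $1/2$ for every $f$. Then, on
adding to each $v_t$ a multiple of one basis function, we can also arrange that
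\begin{equation}\label{eq:lower}
  \norm{T_tf}\ge\tfrac12\norm{T_0f}\quad\text{and}\quad\norm{Tf}\ge\tfrac12\norm{T_0f}
  \qquad\text{for all $t$ and $f$}.
\end{equation}
\end{proposition}

\begin{proof}
Start from $(p_1,F_1)=(p_0,F^*)$ and $a_1=1/4$. We shall keep $a_{t+1}\le a_t/2$. Let $(\chi_i)$ be
an orthonormal basis of $L_2(X)$, and put
$$B_t:=\Big\{f:\ \norm f\le1,\ \max_{i\le t}|\ip f{\chi_i}|\ge1/t\Big\}.$$

\emph{Step 1: the next stage.} Set $\delta_t:=2^{-t-3}a_t^2\kappa$ and $u_t:=T_th_t/(a_t\kappa)$,
so that $\norm{u_t}_\omega\le2^{-t-3}a_t$. Take $b_t=0$ for the first assertion and $b_t=a_t/8$ for
the second. In both cases $\norm{u_t+b_te_k}_\omega\le a_t$ for all $k$. By Lemma~\ref{lem:step},
we can choose $k_t$ large, and then any large $j_t$, such that
$$v_t:=u_t+b_te_{k_t},\qquad p_{t+1}:=p_t+\tg_{j_t}\otimes v_t,\qquad F_{t+1}:=F_t+a_tg_{j_t}$$
satisfy
\begin{equation}\label{eq:half}
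  |P_{p_{t+1},F_{t+1}}(E)-P_{p_t,F_t+h_t}(E)|\le\frac1{2t},\qquad E\in\mathcal E_t .
\end{equation}
If $b_t=0$, the lemma also makes $T_{t+1}$ injective.

\emph{Step 2: the lower bound.} If $b_t>0$, we take $e_{k_t}$ of odd frequency and distinct from
$e_{k_1},\dots,e_{k_{t-1}}$. By induction, the range of $T_t$ lies in the span of the functions of
period $1/2$ and of $e_{k_1},\dots,e_{k_{t-1}}$. So $e_{k_t}$ is orthogonal to this range, which
contains $u_t$. With $\xi:=\ip{\tg_{j_t}}f$, we get
$\norm{T_{t+1}f}^2=\norm{T_tf+\xi u_t}^2+b_t^2\xi^2$. Since $\norm{u_t}\le2^{-t}b_t$, the
Cauchy--Schwarz inequality yields
$$\norm{T_tf}\le\norm{T_tf+\xi u_t}+2^{-t}b_t|\xi|\le(1+4^{-t})^{1/2}\norm{T_{t+1}f}.$$
Thus $T_{t+1}$ is injective. As $\prod_{t\ge1}(1+4^{-t})^{1/2}\le e^{1/6}<2$, the first inequality
in \eqref{eq:lower} follows, and the second follows in the limit.

\emph{Step 3: the next amplitude.} The set $B_t$ is weakly compact and does not contain $0$, and
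$f\mapsto\norm{T_{t+1}f}$ is weakly lower semicontinuous. Hence
$\sigma_t:=\min_{f\in B_t}\norm{T_{t+1}f}>0$. Let $S_t\geq 1$ bound the number of observations on
which the events of $\mathcal E_t$ depend, and set
$$a_{t+1}:=\min\Big\{\frac{a_t}2,\ \frac{\sigma_t}2,\ \frac1{12\,tS_t}\Big\}.$$

\emph{Step 4: the limit.} We have $\sum_{s>t}a_s\le2a_{t+1}$ and $|g_j|\le2$. So the limit exists,
has the form and the norm bound stated in points 1 and 2, and satisfies
$$\norm{p-p_{t+1}}_\infty\le a_{t+1},\qquad\norm{F-F_{t+1}}_\infty\le4a_{t+1}.$$
Every unit vector $f$ belongs to some $B_t$, and then $\norm{Tf}\ge\sigma_t-a_{t+1}>0$. Hence $p$
is identified. Moreover $\norm{TF-T_{t+1}F_{t+1}}_\infty\le5a_{t+1}$, so the densities of $P_{p,F}$
and $P_{p_{t+1},F_{t+1}}$ are at $L_1$-distance at most $6a_{t+1}$. The probabilities they give to
$E\in\mathcal E_t$ thus differ by at most $6a_{t+1}S_t\le1/(2t)$. Together with \eqref{eq:half},
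this proves point 3.
\end{proof}

\begin{proposition}\label{prop:failure}
Let Assumption~\ref{ass:decoy} hold, and let $c<\frac12\liminf_j\norm{g_j}$. Note that
$\liminf_j\norm{g_j}\ge\kappa$. In Proposition~\ref{prop:iteration} one can take $h_t=g_{i_t}/2$
for suitable indices $i_t$. Suppose that an estimator is consistent at each law
$P_{p_t,F_t+h_t}$ that can arise in this way. Then, for every function $N(n)\ge n$, the limit law
can be chosen so that
$$\limsup_{n\to\infty}\ \min_{n\le n'\le N(n)}
  P_{p,F}\big(\norm{\widehat F_{n'}-F}>c\big)=1 .$$
\end{proposition}

\begin{proof}
By convexity $|F_t+g_i/2|\le1$, so $g_i/2$ is a decoy. By \eqref{eq:Tg}, we can choose $i_t\ge t$
such that $h_t:=g_{i_t}/2$ satisfies $\norm{T_th_t}_\omega\le\delta_t$. Consistency provides
$n_t\ge t$ such that the events
$$E_{t,n}:=\big\{\norm{\widehat F_n-F_t-h_t}\le1/t\big\},\qquad n_t\le n\le N(n_t),$$
each have probability at least $1-1/t$ under $P_{p_t,F_t+h_t}$. Let $\mathcal E_t$ consist of these
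events. Under $P_{p,F}$ each has probability at least $1-2/t$. On each of them,
$\norm{\widehat F_n-F}\ge\norm{h_t}-1/t-\norm{F-F_t}$, which exceeds $c$ for large $t$.
\end{proof}

\section{Practical implementation}\label{app:practical}
Let $\mathbf K_X$ and $\mathbf K_Z$ be the $m\times m$ Gram matrices of $(\oX_j)$ and $(\oZ_j)$, and
let $\mathbf K_{\oZ\wZ}:=(k_Z(\oZ_j,\wZ_i))_{j,i}$. The criterion \eqref{eq:estimator} is strictly
convex and depends on $F$ only through its norm and its values at the $\oX_j$. Its minimiser is
therefore $\widehat F=\sum_jk_X(\cdot,\oX_j)\alpha_j$ with $\alpha\in\Y^m$. The first-order
condition is satisfied by
$$\alpha=\frac1{mn}\Big[\Big(\frac{\mathbf K_Z}m+\lambda\Id\Big)\frac{\mathbf K_X}m
  +\lambda\varepsilon\,\Id\Big]^{-1}\mathbf K_{\oZ\wZ}\,(\wY_i)_{i\le n}.$$
The inverse exists because a product of two positive semi-definite matrices has nonnegative
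eigenvalues.

\section{Proofs}\label{app:proofs}
\subsection{Proof of Theorem~\ref{th:main}}
The equivalence follows from points 1 and 2.

\emph{Point 1.} Define $V:L_2(X)\to L_2[0,1]$ by $Vf(s):=\E[f(X)\mathbf 1\{Z\le s\}]$. Then
$\norm{Vf}\le\norm{Tf}$, and $V$ is injective when $T$ is. Put
$$D_n(f):=\Big\lVert\frac1n\sum_{i=1}^n\big(Y_i-f(X_i)\big)\mathbf 1\{Z_i\le\cdot\,\}\Big\rVert .$$
The average inside the norm has mean $V(F_0-f)$. For a finite set $\Sigma$ of functions of norm at
most $B$, summing variances gives
\begin{equation}\label{eq:deviation}
  \E\max_{f\in\Sigma}\big|D_n(f)-\norm{V(f-F_0)}\big|^2\le\frac{2|\Sigma|(\E Y^2+B^2)}n .
\end{equation}

For $a\le k$, the set $k\operatorname{conv}(\F_a\cup-\F_a)$ is totally bounded for
$|\cdot|_{\G_a}$. Partition it into finitely many cells of diameter at most $k^{-2}$. In each cell
pick a function whose $L_2$-norm is within $1/k$ of the infimum over the cell. Let $\Sigma_k$ be the
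set of functions picked for $a=1,\dots,k$. Choose $k=k_n\to\infty$ so slowly that
$|\Sigma_k|k^4/n\to0$. Let $\widehat F_n$ be the first element of least norm in
$\{f\in\Sigma_k:D_n(f)\le1/k\}$, and $0$ if this set is empty.

Consider a law as in point 1. There is a constant $C$ with $\norm{Tf}_\infty\le C|f|_{\G_a}$ for
all $f$. For large $k$, the function $F_0$ lies in one of the cells, and the function $f_k$ picked
there satisfies
$$\norm{V(f_k-F_0)}\le Ck^{-2},\qquad\norm{f_k}\le\norm{F_0}+1/k .$$
By \eqref{eq:deviation} with $B=k$, the maximal deviation over $\Sigma_k$ is $o_\Pp(1/k)$. With
probability tending to one, we therefore have $D_n(f_k)\le1/k$, and hence
$\norm{\widehat F_n}\le\norm{F_0}+1/k$ and $\norm{V(\widehat F_n-F_0)}\le2/k$.
Lemma~\ref{lem:minnorm} concludes.

\emph{Point 2.} Take $F^*$, $(g_j)$ and $(\tg_j)$ from Lemma~\ref{lem:sequences}. Choose
$\gamma_k\in\Gs$, $k\ge2$, whose span is dense among the centred functions, scaled so that
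$\sum_k\omega_k\norm{\gamma_k}_{\Gs}\le1/2$. Let $p_0:=1+\sum_{k\ge2}\gamma_k\otimes e_k$. Then
$T_0f=\int f\,d\Pp_X+\sum_k\ip{\gamma_k}fe_k$, so $T_0$ is injective. By dominated convergence,
$\norm{T_0g_j}_\omega=\sum_k\omega_k|\ip{\gamma_k}{g_j}|\to0$. Thus Assumption~\ref{ass:decoy}
holds.

All designs in Proposition~\ref{prop:iteration}, including the limit, satisfy \eqref{eq:smoothz}.
By Lemma~\ref{lem:sequences}, the functions $F_t+g_i/2$ and the limit $F$ belong to $\F$. An
estimator that is consistent on the stated set of laws would thus meet the hypothesis of
Proposition~\ref{prop:failure}. It would then be inconsistent at $P_{p,F}$, which belongs to the
same set. \qed

\subsection{Proof of Corollary~\ref{cor:stone}}\label{proof:stone}
Let $\Gs$ be the space of centred continuous functions with the supremum norm, and take
\begin{equation}\label{eq:concrete}
  F^*=0,\qquad g_j=\tg_j=\cos(2\pi j\,\cdot),\qquad\kappa=1/2 .
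\end{equation}
Let $\omega_k=4e^k$ and $p_0=1+\sum_{k\ge2}c_k\,e_k\otimes e_k$, with $c_k>0$ and
$\sqrt2\sum_k\omega_kc_k\le1/2$. Assumption~\ref{ass:decoy} holds. With the decoys $g_i/2$, each
$v_t$ is a trigonometric polynomial, so $p_t$ and $F_t+h_t$ are analytic. The limits $p$ and $F$
are continuous, and $p$ satisfies \eqref{eq:smoothz}, which makes it analytic in $z$. Since
$\frac12\norm{g_j}=8^{-1/2}>1/3$, Proposition~\ref{prop:failure} applies with $c=1/3$. \qed

\subsection{Proof of Proposition~\ref{prop:effect}}
\emph{Point 1.} Fix a dense sequence in the ball of radius $B$ of $L_2(X)$. Let $\widehat F_n$
minimise $D_n$ over its first $\lfloor\sqrt n\rfloor$ terms. By \eqref{eq:deviation},
$\norm{V(\widehat F_n-F_0)}\to0$ in probability. So $\ip{\widehat F_n-F_0}{\psi}\to0$ for every
$\psi$ in the range of $V^*$. This range is dense and $\norm{\widehat F_n-F_0}\le2B$, which gives
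the claim for all $\psi$.

\emph{Point 2.} Use the setting of Appendix~\ref{proof:stone}, with different decoys. Let $\eta$ be
an odd, infinitely differentiable function supported in $[-1/2,1/2]$, with $\int_0^{1/2}\eta=1/2$.
At stage $t$ consider
$$h^{(i)}(x):=(-1)^t\,t\,i\,\eta\big(i(x-1/2)\big),\qquad i\ge1 .$$
These functions are centred, have the same $L_1$-norm, and satisfy $\theta(h^{(i)})=(-1)^tt$. For
every continuous $\gamma$ we have $\ip\gamma{h^{(i)}}\to0$. Since $p_t$ has the form
\eqref{eq:smoothz} with continuous $\gamma_k$, dominated convergence gives
$\norm{T_th^{(i)}}_\omega\to0$. As $|F_t|\le1/2$, the function $h_t:=h^{(i)}$ is an admissible decoy
for large $i$. Each $v_s$ has finite $\norm\cdot_\omega$-norm, so $p_t$ and $F_t+h_t$ are infinitely
differentiable.

Choose $n_t\ge t$ such that $E_t:=\{|\widehat\theta_{n_t}-\theta(F_t+h_t)|\le1\}$ has probability at
least $1-1/t$ under $P_{p_t,F_t+h_t}$, and take $\mathcal E_t=\{E_t\}$. By
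Proposition~\ref{prop:iteration}, $P_{p,F}(E_t)\ge1-2/t$. On $E_t$ we have
$|\widehat\theta_{n_t}-(-1)^tt|\le2$. \qed

\subsection{Proof of Theorem~\ref{th:kernel}}
For $F\in L_2(X,\Y)$, let $SF:=\E[\Phi_Z(Z)\otimes F(X)]$. Then $\norm{SF}\le\norm{\mathcal TF}$.
Since $\mathcal H_{k_Z}$ is dense in $L_2(Z)$, the operators $S$ and $\mathcal T$ have the same null
space, to which $F^\dagger$ is orthogonal. Write \eqref{eq:estimator} as
$\norm{\widehat SF-\widehat y}^2+\lambda(\norm F_m^2+\varepsilon\norm F_{\HK}^2)$.

Every $F\in\HK$ equals $K\Phi_X$ for a Hilbert--Schmidt operator $K$ of the same norm. The empirical
versions of $\E[\Phi_X(X)\otimes\Phi_X(X)]$ and $\E[\Phi_Z(Z)\otimes\Phi_X(X)]$ have mean squared
Hilbert--Schmidt error at most $1/m$. Hence there is $\Delta=O_\Pp(m^{-1/2})=o_\Pp(\varepsilon)$ such
that, for all $F\in\HK$,
\begin{equation}\label{eq:uniform}
  \norm{(\widehat S-S)F}\le\Delta\norm F_{\HK},\qquad
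  \big|\norm F_m^2-\norm F^2\big|\le\Delta\norm F_{\HK}^2 .
\end{equation}
Also, $\norm{\widehat y-SF^\dagger}=O_\Pp(n^{-1/2})$.

Let $F_\varepsilon\in\HK$ be the minimal-norm representative of
$\Lx(\Lx+\varepsilon)^{-1}F^\dagger$. By spectral calculus,
$$\norm{F_\varepsilon}^2+\varepsilon\norm{F_\varepsilon}_{\HK}^2
  =\ip{\Lx(\Lx+\varepsilon)^{-1}F^\dagger}{F^\dagger}\le\norm{F^\dagger}^2 .$$
The operator $\varepsilon(\Lx+\varepsilon)^{-1}\varphi(\Lx)$ has norm at most $\rho(\varepsilon)$,
and $\rho(\varepsilon)\le\varphi(\sqrt\varepsilon)+\varphi(1)\sqrt\varepsilon\to0$. Under (S) and
under (U) alike, it follows that
$$\norm{\mathcal T(F_\varepsilon-F^\dagger)}
  =\norm{\mathcal T\varepsilon(\Lx+\varepsilon)^{-1}F^\dagger}=O(\rho(\varepsilon)).$$
Here (U) extends to $\Y$-valued functions by summing over an orthonormal basis of $\Y$. Since
$m,n\ge\varepsilon^{-3}$, we obtain
$$\norm{\widehat SF_\varepsilon-\widehat y}
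  =O_\Pp\big(\rho(\varepsilon)+(m\varepsilon)^{-1/2}+n^{-1/2}\big)=O_\Pp(\lambda).$$

By \eqref{eq:uniform}, the criterion at $F_\varepsilon$, and so at $\widehat F$, is at most
$\lambda(\norm{F^\dagger}^2+o_\Pp(1))$. Using \eqref{eq:uniform} once more,
$$\norm{\widehat F}^2+(1-o_\Pp(1))\,\varepsilon\norm{\widehat F}_{\HK}^2
  \le\norm{F^\dagger}^2+o_\Pp(1),\qquad
  \norm{\widehat S\widehat F-\widehat y}=O_\Pp(\sqrt\lambda).$$
Therefore $\norm{\widehat F}\le\norm{F^\dagger}+o_\Pp(1)$ and
$\norm{S(\widehat F-F^\dagger)}=O_\Pp(\sqrt\lambda+(m\varepsilon)^{-1/2}+n^{-1/2})=o_\Pp(1)$.
Lemma~\ref{lem:minnorm} concludes. \qed

\subsection{Proof of Theorem~\ref{th:links}}\label{proof:links}
The equivalence follows from points 1 and 2.

\emph{Point 1.} Let $J:=\lfloor n^{1/4}\rfloor$ and $\eta_n:=n^{-1/5}$. Let $\widehat T$ and
$\widehat r$ be the estimators of $\Pi_JT\Pi_J$ and $\Pi_JTF_0$ with coefficients
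$n^{-1}\sum_ie_k(Z_i)e_j(X_i)$ and $n^{-1}\sum_ie_k(Z_i)Y_i$. Their mean squared Hilbert--Schmidt
and $L_2$ errors are $O(n^{-1/2})$. We may thus work on an event, of probability tending to one, on
which both errors are at most $\eta_n$.

Put $\ell_k^*:=\min_{j\le k}\ell_j$, choose $K(k)$ with $\zeta_{K(k)}\le k^{-3}\ell_k^*$, and let
$\mathcal B_k$ be the ball of radius $1/\ell_k^*$ in the span of $e_1,\dots,e_{K(k)}$. Consider the
property
\begin{equation}\label{eq:dual}
  \min_{v\in\mathcal B_k}\norm{T^*v-e_j}\le k^{-3}\qquad\text{for all }j\le k .
\end{equation}
It follows from (L) and (Z). Indeed, (L) gives $|\ip f{e_j}|\le\norm{Tf}/\ell_j$, so by the Riesz
theorem $e_j=T^*v_j$ with $\norm{v_j}\le1/\ell_j$. By (Z), $v=\Pi_{K(k)}v_j$ satisfies the bound.

Choose $k_n\to\infty$ so slowly that, for large $n$ and all $k\le k_n$, we have $k\le J$,
$K(k)\le J$ and $\eta_n/\ell_k^*\le k^{-3}$. For $j\le k\le k_n$, define
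$$W_{jk}:=\big\{v\in\mathcal B_k:\ \norm{\widehat T^*v-e_j}\le k^{-3}+\eta_n/\ell_k^*\big\}.$$
If one of these sets is empty, output the estimator \eqref{eq:estimator}, computed with the same
sample in both roles. Otherwise, call $k$ \emph{stable} if for every $j\le k$ the set
$\{\ip v{\widehat r}:v\in W_{jk}\}$ has diameter at most $k^{-2}$. Let $\widehat k$ be the largest
stable $k\le k_n$, or $0$ if there is none, and output
$\sum_{j\le\widehat k}\big(\min_{v\in W_{j\widehat k}}\ip v{\widehat r}\big)e_j$.

Suppose first that \eqref{eq:dual} fails for some $j\le k$. Since
$\norm{\Pi_JT^*v-e_j}\to\norm{T^*v-e_j}$ uniformly on the compact set $\mathcal B_k$, the set
$W_{jk}$ is empty for large $n$. The law does not satisfy both (L) and (Z), so it satisfies (S) or
(U), and Theorem~\ref{th:kernel} applies.

Suppose now that \eqref{eq:dual} holds for all $k$. Its minimiser $v^*$ belongs to $W_{jk}$, and
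\begin{equation}\label{eq:valid}
  |\ip{v^*}{\widehat r}-\ip{F_0}{e_j}|\le k^{-3}(1+\norm{F_0}).
\end{equation}
Any $v\in W_{jk}$ satisfies $\norm{\Pi_JT^*v-e_j}\le3k^{-3}$, and hence
$$|\ip v{\widehat r}-\ip{F_0}{e_j}|\le k^{-3}(1+3\norm{F_0})+\norm{(\Id-\Pi_J)F_0}/\ell_k^* .$$
So every fixed $k\ge3+6\norm{F_0}$ is stable for large $n$, and $\widehat k\to\infty$ in
probability. By stability and \eqref{eq:valid}, each of the first $\widehat k$ coefficients is
estimated within $\widehat k^{-2}(2+\norm{F_0})$. The squared error is thus at most
$\widehat k^{-3}(2+\norm{F_0})^2+\norm{(\Id-\Pi_{\widehat k})F_0}^2$, which tends to zero.

\emph{The well-posed case of Remark~\ref{rem:both}.} Let $\widehat k$ be the largest $k\le J$ such
that $\norm{\widehat Tf}\ge\frac c2\norm f$ on the span of $e_1,\dots,e_k$. Then
$\widehat k\to\infty$ in probability. The minimiser of $\norm{\widehat Tf-\widehat r}$ on this span
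is within
$$\tfrac2c\norm{\widehat r-\widehat T\Pi_{\widehat k}F_0}
  \le\tfrac2c\big(\eta_n(1+\norm{F_0})+\norm{(\Id-\Pi_{\widehat k})F_0}\big)$$
of $\Pi_{\widehat k}F_0$, and is therefore consistent.

\emph{Point 2 under \textup{(Z)}.} Use \eqref{eq:concrete} and the design $p_0$ of
Appendix~\ref{proof:stone}, now with nondecreasing weights $\omega_k\ge4$ such that
$\omega_{K+1}\ge1/\zeta_K$. Every design of the form \eqref{eq:smoothz} satisfies
$\norm{(\Id-\Pi_K)T}\le\sum_{k>K}\norm{\gamma_k}_\infty\le\zeta_K$. The claim follows from
Proposition~\ref{prop:failure}.

\emph{Point 2 under \textup{(L)}.} Use \eqref{eq:concrete} with all $\omega_k=4$. Write $\nu(j)$ for
the frequency of $e_j$. Choose increasing integers $N_i$ such that $4\ell_j\le2^{-i-1}$ whenever
$\nu(j)>N_i/2$. The Fej\'er kernel of order $N$ is a probability density on the circle with Fourier
coefficients $(1-|\nu|/N)_+$. Let $w$ be the mixture of the Fej\'er kernels of orders $N_i$ with
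weights $2^{-i}$, $i\ge1$, and let $w_\nu$ be its Fourier coefficients. If $i$ is the least index
with $\nu(j)\le N_i/2$, then $w_{\nu(j)}\ge2^{-i}\ge4\ell_j$. Define
$$p_0(x,z):=\tfrac12+\tfrac12\,w(x-2z).$$
This is a design with $T_0e_1=e_1$ and $T_0e_j=\frac12w_{\nu(j)}\,e_j(2\,\cdot)$ for $j\ge2$. So
$T_0f$ has period $1/2$, and $\norm{T_0f}^2\ge4\sum_j\ell_j^2\ip f{e_j}^2$. Since $w_\nu\to0$, we
also have $\norm{T_0g_j}_\omega\to0$. By \eqref{eq:lower}, all stages and their limit satisfy (L).
Proposition~\ref{prop:failure} gives the claim.

\emph{Point 3.} Under (Z), take the coefficients $c_k$ of $p_0$ so small that its embedding $M_0$
has finite norm $\norm{M_0}_{\beta_Z}$. Under (L), replace $p_0$ by
$$p_0(x,z):=1+\sum_{j\ge2}2\ell_j\,e_j(x)\,e_j(2z).$$
As $\sum_j\ell_j\le1/8$, we have $p_0\ge1/2$, and $p_0$ has all the properties used in point 2. Each
$e_j(2\,\cdot)$ is a basis function of index at most $2j$, so that
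$\norm{M_0}_{\beta_Z}^2\le\mu_1^{1-\beta_Z}+4\sum_j\mu_j\ell_j^2\mu_{2j}^{-\beta_Z}<\infty$.

In both cases every $v_t$ is a trigonometric polynomial. Step $t$ of the construction changes $M$ by
an element of norm
$$\norm{\Lx^{-\beta_Z/2}v_t}\;\norm{\Lx^{1/2}\tg_{j_t}} .$$
The first factor is finite and is fixed before $j_t$ is chosen. The second tends to zero as
$j_t\to\infty$. We can therefore make the product at most $2^{-t}$. Then all stages and their limit
satisfy $\norm M_{\beta_Z}\le\norm{M_0}_{\beta_Z}+1$. \qed

\subsection{Useful Lemmas}
\begin{lemma}\label{lem:sequences}
If the pair $(\F,\G)$ is not compact, there are $F^*\in\F$ and sequences $(g_j)$, $(\tg_j)$ that
satisfy Assumption~\ref{ass:decoy}\textup{(i)} and \textup{(ii)}. Moreover,
$F^*+\sum_sa_sg_{j_s}\in\F$ for all indices $j_s$ and all $a_s\ge0$ with $\sum_sa_s\le1$.
\end{lemma}

\begin{proof}
We pass to subsequences without comment. There are $\delta>0$ and $f_j\in\F$ with
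$|f_i-f_j|_\G\ge\delta$ for $i\ne j$, and we may assume that $(f_j)$ converges weakly in $L_2(X)$.
If $\F$ is closed, it contains the weak limit $F^*$, and we put $g_j:=f_j-F^*$. If $\F$ is a unit
ball, we put $F^*:=0$ and $g_j:=(f_{2j}-f_{2j+1})/2$. In both cases $(g_j)$ is weakly null,
$F^*+g_j\in\F$, and $|g_j|_\G\ge\delta/2$ for all but at most one $j$.

The means $m_j:=\int g_j\,d\Pp_X$ tend to zero. If infinitely many vanish, keep only these.
Otherwise we may assume that $m_j/m_1\in[0,1]$ for all $j$. We then replace $F^*$ by $F^*+g_1/2$ and
$g_j$ by $(g_j-(m_j/m_1)g_1)/2$. The new $g_j$ are centred and weakly null, the new $F^*+g_j$ lie in
$\F$ by convexity, and $\liminf_j|g_j|_\G\ge\delta/4$.

Choose $\gamma_j\in\G$ with $\liminf_j\ip{g_j}{\gamma_j}\ge\delta/4$. We may assume that
$(\gamma_j)$ converges weakly to some $\gamma\in L_2(X)$. For each $j$, choose $j'>j$ with
$|\ip{g_j}{\gamma_{j'}-\gamma}|\le1/j$, and put $\tg_j:=(\gamma_j-\gamma_{j'})/2\in\G$. This sequence
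is weakly null. Since $\ip{g_j}\gamma\to0$, we have $\liminf_j\ip{g_j}{\tg_j}\ge\delta/8$, and a
subsequence of these inner products converges.

Finally, $F^*+\sum_sa_sg_{j_s}$ is a countable convex combination of elements of $\F$. It belongs to
$\F$ because $\F$ is a bounded closed convex subset of a Banach space.
\end{proof}

\begin{lemma}\label{lem:product}
Let $\nu$ be a finite measure, and let $\varrho_j,\varrho$ be uniformly bounded functions with
$\int\psi\varrho_j\,d\nu\to\int\psi\varrho\,d\nu$ for every bounded measurable $\psi$. Then
$\int_E\varrho_j^{\otimes s}\,d\nu^{\otimes s}\to\int_E\varrho^{\otimes s}\,d\nu^{\otimes s}$ for
every $s\ge1$ and every measurable $E$.
\end{lemma}

\begin{proof}
Convergence holds when $\mathbf 1_E$ is replaced by a product of $s$ bounded functions, one in each
variable. Linear combinations of such products are dense in $L_2(\nu^{\otimes s})$, and
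$(\varrho_j^{\otimes s})$ is bounded in that space.
\end{proof}

\begin{lemma}\label{lem:minnorm}
Let $V$ be a bounded operator between Hilbert spaces, and let $F$ be orthogonal to its null space.
If $\norm{f_n}\le\norm F+o_\Pp(1)$ and $\norm{V(f_n-F)}=o_\Pp(1)$, then $\norm{f_n-F}=o_\Pp(1)$.
\end{lemma}

\begin{proof}
Given $\delta>0$, choose $v$ with $\norm{F-V^*v}\le\delta$. Then
$$\norm{f_n-F}^2=\norm{f_n}^2-\norm F^2-2\ip{f_n-F}F
  \le o_\Pp(1)+2\norm v\,\norm{V(f_n-F)}+2\delta\norm{f_n-F}.$$
Hence $\norm{f_n-F}\le2\delta+o_\Pp(1)$, and $\delta$ is arbitrary.
\end{proof}

\end{document}
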